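# The maximum hunter number of a tree

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Hunters and Rabbit game, $k$ hunters shoot at $k$ vertices of a graph in each round, while an invisible rabbit must move along an edge between rounds. Let $g(n)$ be the least number of hunters that suffices on every $n$-vertex tree. Gruslys and Méroueh proved that $(\frac14-o(1))\log_2 n\le g(n)\le\lceil\frac12\log_2 n\rceil$ and asked for the asymptotics of $g(n)$. We determine $g(n)$ up to an additive constant:
$$g(n)=\tfrac12\log_3 n-\tfrac12\log_3\log n+O(1).$$
As a consequence, the maximum inspection number and the maximum vertex-isoperimetric peak of a tree with at most $n$ vertices are both $\log_3 n-\log_3\log n+O(1)$.

## 1. Introduction

A *strategy for $k$ hunters* on a graph $G$ is a finite sequence $H_1,\dots,H_\tau$ of sets of at most $k$ vertices. It is *winning* if every walk $v_1,\dots,v_\tau$ in $G$ has $v_t\in H_t$ for some $t$. The *hunter number* $h(G)$ is the least $k$ for which a winning strategy exists. Put
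$$g(n)=\max\{h(T): T\text{ is a tree with }n\text{ vertices}\}.$$

### Previous results

Britnell and Wildon [6] and Haslegrave [9] characterised the graphs on which one hunter wins. Abramovskaya, Fomin, Golovach and Pilipczuk [1] introduced $h(G)$ and showed that $g(n)=O(\log n)$ and $g(n)=\Omega(\log n/\log\log n)$. Gruslys and Méroueh [8] proved
$$\left(\tfrac14-o(1)\right)\log_2n\le g(n)\le\left\lceil\tfrac12\log_2n\right\rceil$$
and posed the problem of determining $g(n)$ asymptotically. To my knowledge these are still the best published bounds. See [3, 11] for recent accounts of the game.

### New results

**Theorem 1.** $g(n)=\frac12\log_3n-\frac12\log_3\log n+O(1)$.

In particular $g(n)\sim(0.3154\ldots)\log_2n$, so neither bound in [8] has the correct leading constant.

The theorem also settles two related extremal problems. The *inspection number* $\operatorname{in}(G)$ of Bernshteyn and Lee [4], called the firefighter number in [2], is defined like $h(G)$ except that the rabbit may also stay where it is. The *vertex-isoperimetric peak* is
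$$\Phi(G)=\max_{1\le s\le |G|}\ \min_{|S|=s}|\partial S|,\qquad\text{where }\partial S=N(S)\setminus S.$$
Both parameters are at most the pathwidth plus one [4, 5], and hence at most $\log_3n+O(1)$ on $n$-vertex trees [7]. We improve this to a bound that is sharp up to an additive constant.

**Theorem 2.** Over all trees with at most $n$ vertices, the maximum of $\operatorname{in}(T)$ and the maximum of $\Phi(T)$ are both $\log_3n-\log_3\log n+O(1)$.

### Method

The starting point is the theorem of Bonato, Mandic, Marbach and Ritchie [5] that the complete ternary tree of depth $d$ has isoperimetric peak $d-\log_3d+O(1)$. Their idea has two parts. A suitably chosen volume forces a boundary vertex at almost every level. However, the lowest $\log_3 d$ levels cost nothing, because their volume can be absorbed by shifting each higher boundary vertex slightly.

The first part, combined with a subdivision argument like that of [8], gives our lower bound. The main work is the upper bound for all trees, which has two ingredients.

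1. We construct path decompositions whose separators are split evenly between the two colour classes. This gives the leading term. The observations that one hunter can guard a vertex in each class, and that a guard can sometimes be moved to a neighbour, come from [8].
2. We prove a dynamic version of the absorption argument of [5]. Shots at certain guards can be delayed by one round, and this frees enough hunters to clear a subtree of logarithmic size at once. This gives the second term.

We make no attempt to optimise the additive constants.

**Notation.** We identify subtrees with their vertex sets. A *branch* of a tree $T$ at a vertex $x$ is a component of $T-x$. A *centroid* is a vertex all of whose branches have at most $|T|/2$ vertices. Every tree has one.

## 2. The lower bound

The first lemma is, up to the additive constant, the ternary lower bound of [5]. We include a short proof by digit counting, a method used for binary trees in [8].

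**Lemma 3.** The complete ternary tree $T_d$ of depth $d\ge1$ satisfies $\Phi(T_d)\ge d-\log_3d-3$.

*Proof.* Give the leaves height $0$. A vertex of height $\ell$ has $t_\ell=(3^{\ell+1}-1)/2$ descendants, including itself. Let $|S|=\lceil t_d/2\rceil$ and $m=|\partial S|$. We may assume $m\le d$.

Write $\rho$ for the root and $p(v)$ for the parent of $v$. Telescoping along paths from the root gives
$$|S|=1_S(\rho)\,t_d+\sum_{v\ne\rho}\bigl(1_S(v)-1_S(p(v))\bigr)\,t_{\operatorname{height}(v)}.$$
Each nonzero summand comes from an edge between $S$ and $\partial S$. Assign it to the endpoint in $\partial S$.

Suppose $w\in\partial S$ has height $\ell$, has $j$ children in $S$, and has $\epsilon\in\{0,1\}$ parents in $S$. Its contribution to $2|S|$ is $(j-3\epsilon)3^\ell+(\epsilon-j)$. The first term can be written as $c_w3^{e_w}$ with integers $|c_w|\le2$ and $e_w\ge0$. Hence
$$\Bigl|\tfrac12\, 3^{d+1}-1_S(\rho)\,3^{d+1}-\sum_{w\in\partial S}c_w3^{e_w}\Bigr|\le3m+2\le5d.$$

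Let $i\le d+1$ satisfy $3^i>30d$. The distance from $\frac12 3^{d+1}$ to the nearest multiple of $3^i$ is $\frac12 3^i$. Therefore
$$2\sum_{e_w<i}3^{e_w}\ge\tfrac12\,3^i-5d>3^{i-1}.$$
List the exponents below $i$ in nonincreasing order, with multiplicity. If the $t$-th were at most $i-1-t$ for every $t$, the left side would be less than $2\sum_{t\ge1}3^{i-1-t}=3^{i-1}$. So for some $t\ge1$, at least $t$ exponents lie in $[i-t,i)$.

Start with $i=d+1$ and repeatedly replace $i$ by $i-t$ until $3^i\le30d$. The intervals obtained are disjoint, so $m\ge d+1-\log_3(30d)\ge d-\log_3d-3$. ∎

For a tree $T$, form $T^+$ by subdividing every edge once and attaching a new leaf to every original vertex. Then $|T^+|=3|T|-1$. The next lemma combines a standard volume argument [4, 8] with a variant of the subdivision in [8].

**Lemma 4.** $\Phi(T)<\operatorname{in}(T)\le2h(T^+)$.

*Proof.* Under an inspection strategy $I_1,I_2,\dots$, the sets of possible rabbit positions are $S_0=V(T)$ and $S_j=(S_{j-1}\cup\partial S_{j-1})\setminus I_j$.

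Let $s$ attain the maximum in the definition of $\Phi(T)$, and suppose that all $|I_j|\le\Phi(T)$. If $|S_{j-1}|\ge s$, then considering an $s$-element subset shows that $|S_{j-1}\cup\partial S_{j-1}|\ge s+\Phi(T)$. So $|S_j|\ge s$ for all $j$. This proves the first inequality.

Now take a winning strategy $(H_t)$ for $k$ hunters on $T^+$, padded to even length. We define $I_j$ recursively. For $v\in S_{j-1}$, let $\mu(v)$ be the new leaf at $v$. For $v\in\partial S_{j-1}$, let $\mu(v)$ be the subdivision vertex of some edge from $S_{j-1}$ to $v$. The map $\mu$ is injective, so
$$I_j=\mu^{-1}(H_{2j-1})\cup(H_{2j}\cap V(T))$$
has at most $2k$ elements. By induction, a rabbit on $T^+$ can be at any given $v\in S_j$ after surviving round $2j$, by passing through $\mu(v)$ in round $2j-1$. Hence some $S_j$ is empty. ∎

## 3. Sweeps

From now on each tree has a fixed bipartition $(A,B)$, which its subtrees inherit. A *path decomposition* is a sequence of vertex sets, called *bags*, such that every vertex and every edge lies in some bag, and the bags containing any given vertex are consecutive.

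A *sweep* of $T$ is a sequence of *steps* $(X_i,P_i,Y_i)$, $1\le i\le m$, each a triple of vertex sets, with the following properties.

* **(S1)** The sequence $X_1\cup P_1,\ P_1\cup Y_1,\ \dots,\ X_m\cup P_m,\ P_m\cup Y_m$ is a path decomposition of $T$.
* **(S2)** Each $P_i$ is disjoint from every $X_j$, every $Y_j$, and every $P_j$ with $j\ne i$.

We call the sets $X_i$ and $Y_i$ *guard sets*. A *plain step* is a step of the form $[Z]=(Z,\emptyset,Z)$.

Let $C_i$ be the set of vertices that occur in steps $1,\dots,i$ but do not belong to $Y_i$. These vertices are *cleared* at step $i$. A vertex is *loose* at step $i$ if it lies in $X_i\cap Y_i$ and has at most one neighbour in $C_i$.

For integers $a,b,s\ge0$, an *$(a,b,s)$-sweep* is a sweep with two further properties.

* **(S3)** Each guard set has at most $a$ vertices in $A$ and at most $b$ vertices in $B$.
* **(S4)** At each step $i$, each of $A$ and $B$ contains at least $|P_i|-s$ loose vertices.

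A tree is *$(a,b,s)$-good* if it has such a sweep, and *$(a,b,s)$-bad* otherwise. A tree with at most $s$ vertices is good for all $a$ and $b$, by the single step $(\emptyset,V(T),\emptyset)$.

**Lemma 5.** If $T$ is $(k,k,0)$-good, then $h(T)\le k+1$.

*Proof.* Put $V_t=A$ for odd $t$ and $V_t=B$ for even $t$. It suffices to catch every rabbit that is in $V_t$ in each round $t$. Repeating the strategy, starting in an even round, then catches the others.

Replace step $i$ by a *block* of bags: first $X_i\cup P_i$, then $P_i\cup Y_i$, then $|P_i|$ copies of $Y_i$. By (S2), the resulting sequence $Z_1,\dots,Z_\tau$ is still a path decomposition. We use one round for each bag.

Within block $i$, define $q_t$ as follows. In the first round, $q_t=|P_i\cap V_t|$. In the second round, $q_t=|P_i|$. In each later round, $q_t=q_{t-1}-1$. Thus $q_t=0$ in the last round of every block.

By (S4) we can choose a set $Q_t\subseteq V_t$ of $q_t$ vertices that are loose at step $i$. Note that $Q_t\subseteq Z_t$. Put $Q_0=\emptyset$ and $q_0=0$. In round $t$ of block $i$, shoot at
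$$H_t=\bigl((Z_t\cap V_t)\setminus Q_t\bigr)\cup\bigl(N(Q_{t-1})\cap C_i\bigr).$$
In words, a shot at a loose vertex is replaced by a shot at its cleared neighbour one round later.

By looseness, $|H_t|\le|Z_t\cap V_t|-q_t+q_{t-1}$. This is at most $k$ in the first two rounds of a block, and at most $k+1$ in the others.

Let $W_t=Z_1\cup\dots\cup Z_t$. We claim, by induction on $t$, that a rabbit surviving round $t$ is not in $W_t\setminus Q_t$. Suppose that in round $t$ it is at $v\in W_t\setminus Q_t$. If $v\in Z_t$, it is shot.

Otherwise all bags containing $v$ precede $Z_t$. Then $t\ge2$, $v\in C_i$ and $N(v)\subseteq W_{t-1}$. By induction the rabbit came from $Q_{t-1}$. So $v\in N(Q_{t-1})\cap C_i$, and again it is shot.

This proves the claim. Since $W_\tau=V(T)$ and $Q_\tau=\emptyset$, the strategy is winning. ∎

We will build sweeps from sweeps of subtrees, using the following observation.

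**Observation 6.** Suppose that a sweep of a subtree $D$ forms consecutive steps of a larger sweep, after a fixed set $\Gamma$ disjoint from $D$ is added to all its guard sets. Suppose that the vertices of $D$ occur in no other steps, and that $\Gamma$ contains all neighbours of $D$ outside $D$. Then every vertex that was loose at a step remains loose at that step.

Indeed, the cleared vertices of $D$ are unchanged, and no vertex of $\Gamma$ is cleared during these steps.

## 4. The structure of bad trees

The next lemma refines the classical three-branch obstruction for searching trees [7, 10].

**Lemma 7.** Let $a,b\ge1$ and let $T$ be $(a,b,s)$-bad. Then one of the following holds.

1. Some $x\in B$ has three $(a,b-1,s)$-bad branches.
2. Some $x\in A$ has three $(a-1,b,s)$-bad branches, and deleting any two branches at $x$ leaves an $(a,b-1,s)$-bad tree.

*Proof.* Suppose neither holds. Then each vertex $x$ can *select* at most two of its branches so that it has one of the following types.

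* *Type I.* Every unselected branch is $(a-1,b,s)$-good if $x\in A$, and $(a,b-1,s)$-good if $x\in B$.
* *Type II.* We have $x\in A$, exactly two branches are selected, and the tree $U_x$ left after deleting them is $(a,b-1,s)$-good.

We also say that $x$ selects the edges joining it to its selected branches. The edges selected by both ends form a spanning forest whose components are paths. Contract these paths, and direct each edge selected by exactly one end away from that end. The contracted tree has more vertices than edges, so some vertex has no outgoing edge.

Hence $T$ contains a path $Q$, possibly a single vertex, each of whose vertices selects exactly its incident edges in $Q$. We construct a segment of steps for each $x\in Q$.

*Type I segment.* Take $[\{x\}]$, followed by sweeps of the unselected branches with $x$ added to every guard set.

*Type II segment.* Let $x^-$ and $x^+$ be the predecessor and successor of $x$ on $Q$. Both lie in $B$, so both have type I. Take an $(a,b-1,s)$-sweep of $U_x$, and choose a *switching step* as follows.

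* If $x\in P_i$ for some $i$, use step $i$.
* Otherwise let $Z$ be the last guard set containing $x$. Insert $[Z]$ just before step $i$ if this guard set is $X_i$, and just after step $i$ if it is $Y_i$. Use the inserted step. The insertion preserves (S1)–(S4).

Add $x^-$ to all guard sets up to and including the first guard set of the switching step. Add $x^+$ to all later guard sets. Both bags of the switching step contain $x$, so they cover the edges $x^-x$ and $xx^+$.

Concatenate the segments in their order along $Q$, inserting $[\{x,x'\}]$ between the segments of adjacent type I vertices $x,x'$. The result satisfies (S1)–(S3).

Condition (S4) is trivial at plain steps, and holds in type I segments by Observation 6. In a type II segment, $x$ is the only vertex of $U_x$ with neighbours outside $U_x$. It can be needed for (S4) only before the switching step. At those steps $x^-$ is in both guard sets and $x^+$ has not yet occurred, so neither is cleared. Thus (S4) holds throughout, and $T$ is good, a contradiction. ∎

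For real numbers $0<p\le q$, a *$(p,q)$-centre* of a tree is a vertex such that

* three of its branches have at least $p$ vertices each, and
* deleting any two of its branches leaves at least $q$ vertices.

Deleting any one branch at a $(p,q)$-centre leaves at least $p+q$ vertices.

**Lemma 8.** Let $F$ be a branch of a tree $U$. Suppose that $F$ has a $(p_2,p_1)$-centre $y$ and that $U$ has a $(p_1,p_0)$-centre $z$. Then one of the following holds:

* (a) $|U|\ge|F|+p_0+p_1$;
* (b) $|F|\ge p_0+p_1+p_2$ and $|U|\ge p_0+2p_1+p_2$;
* (c) $|F|\ge3p_1$.

*Proof.* If $z\notin F$, then $F$ lies in a single branch at $z$, which gives (a). So assume $z\in F$. The connected set $U-F$ then lies in a single branch $D'$ of $U$ at $z$.

Suppose $z\ne y$, and let $D$ be the branch of $U$ at $z$ containing $y$. Delete from $F$ its branch at $y$ containing $z$. What remains has at least $p_1+p_2$ vertices and lies in $D$. Moreover $|U-D|\ge p_0+p_1$, and $U-D-D'$ is a subset of $F$ with at least $p_0$ vertices. This gives (b).

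Suppose $z=y$. Two branches of $U$ at $z$ other than $D'$ have at least $p_1$ vertices each. They are also branches of $F$ at $y$, and deleting them from $F$ leaves at least $p_1$ vertices. This gives (c). ∎

## 5. Bad trees are large

Define
$$r_0=3,\qquad r_d=\max\Bigl\{1,\ 3-\frac{d-1}{50}\Bigr\}\quad(d\ge1),$$
$$\varphi_{-1}=\tfrac13,\qquad\varphi_d=r_d\,\varphi_{d-1}\quad(d\ge0).$$
Thus $\varphi_0=1$, $\varphi_1=3$, and $\varphi_d\le3^{100}$ for all $d$.

Let $K=10^6$ and $\kappa=\bigl(9^3\,3^{100}(K+5)\bigr)^{-1}$. For $0\le a\le b$ and $s\ge0$, put
$$M(a,b,s)=M(b,a,s)=\kappa\,9^a\,\varphi_{b-a}\cdot
\begin{cases}K(s+1)+a,&a<b,\\ K(s+1)+a+2,&a=b.\end{cases}$$

**Proposition 9.** Every $(a,b,s)$-bad tree has at least $M(a,b,s)$ vertices.

The proof occupies the rest of this section. We use induction on $a+b$, for all $s$ simultaneously. Exchanging $A$ and $B$ if necessary, we may assume $a\le b$.

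If $a\le3$, then $M(a,b,s)\le s+1$. The proposition holds in this case because every bad tree has more than $s$ vertices.

For $1\le a\le b$ we have $M(a-1,b,s)\le M(a,b-1,s)$. This is an equality if $a=b$, and otherwise follows from $\varphi_{d+1}\le9\varphi_{d-1}$. Both outcomes of Lemma 7 therefore imply the following.

> **(C)** Let $1\le a\le b$, and assume Proposition 9 for all pairs with sum less than $a+b$. Then every $(a,b,s)$-bad tree has an $\bigl(M(a-1,b,s),\,M(a,b-1,s)\bigr)$-centre.

### 5.1. The case $a<b$

We prove the induction step together with a stability statement that is needed for the case $a=b$.

**Lemma 10.** Let $2\le a<b$, and assume Proposition 9 for all pairs with sum less than $a+b$. Let $T$ be $(a,b,s)$-bad.

1. We have $|T|\ge M(a,b,s)$.
2. Suppose that $b=a+1$ and $|T|<1.005\,M(a,b,s)$, and put $u=M(a-1,a,s)$. Then $T$ has a vertex with three branches, each of size at least $3u$, with the following property. Deleting any two of these three leaves a tree in which some vertex has three branches of size at least $u$.

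*Proof.* We omit $s$ from the notation. Put $d=b-a$, $M=M(a,b)$, and
$$p_0=M(a,b-2),\qquad p_1=M(a-1,b-1),\qquad p_2=M(a-2,b).$$
Let $\theta=1-2/K$ and $r=r_{d-1}\in[1,3]$. We have $r_d\le r$, $r_{d+1}\ge r-0.04$ and $r_{d+2}\ge r-0.06$. The definition of $M$ therefore gives
$$M(a,b-1)\ge\frac{M}{r_d},\qquad M(a-1,b)\ge\theta\,\frac{r-0.04}{9}\,M,$$
$$p_0\ge\frac{\theta}{r^2}\,M,\qquad p_1\ge\frac\theta9\,M,\qquad p_2\ge\theta\,\frac{(r-0.06)^2}{81}\,M.$$
When $d=1$, the bound on $p_0$ follows from $p_0=p_1$ and $r=3$.

Apply Lemma 7. In outcome 1 we get $|T|\ge3M(a,b-1)\ge M$.

In outcome 2, let $F$ be the smallest of the three bad branches, and let $U$ be the tree left after deleting the other two. Then
$$|T|\ge2|F|+|U|,\qquad|F|\ge M(a-1,b),\qquad|U|\ge M(a,b-1).$$
By (C), $F$ has a $(p_2,p_1)$-centre and $U$ has a $(p_1,p_0)$-centre. We consider the three cases of Lemma 8.

*Case (a).* The AM–GM inequality gives $r/3+1/r^2\ge3\cdot36^{-1/3}>0.908$. Hence
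$$\frac{|T|}{M}\ge\frac{3M(a-1,b)+p_0+p_1}{M}\ge\theta\Bigl(\frac r3+\frac1{r^2}+\frac19-\frac{0.04}3\Bigr)>1.005.$$

*Case (b).* We have $3/r^2+r^2/27\ge2/3$ and $(r-0.06)^2\ge r^2-0.36$. Hence
$$\frac{|T|}M\ge\frac{3p_0+4p_1+3p_2}{M}\ge\theta\Bigl(\frac23+\frac49-\frac{0.36}{27}\Bigr)>1.005.$$

*Case (c).* Here $|T|\ge6p_1+M(a,b-1)$. If $d\ge2$, this is at least $\bigl(\frac23\theta+\frac1{2.98}\bigr)M>M$. If $d=1$, put $\lambda=K(s+1)+a$. Then
$$6p_1+M(a,a)=\kappa9^a\bigl(2(\lambda-1)+\lambda+2\bigr)=3\kappa9^a\lambda=M.$$
This proves part 1.

Under the hypotheses of part 2, cases (a) and (b) are impossible, and $p_1=u$. By (C), every $(a,a)$-bad tree has a vertex with three branches of size at least $u$. The same is then true of any tree containing it.

In outcome 1, the three branches are $(a,a)$-bad and have size at least $M(a,a)\ge3u$. In case (c), the three branches have size at least $|F|\ge3u$, and deleting any two leaves an $(a,a)$-bad tree. Part 2 follows in both cases. ∎

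### 5.2. The case $a=b$

Let $a=b=k\ge4$. Suppose for a contradiction that $T$ is $(k,k,s)$-bad and $|T|<M(k,k,s)$. We show that $T$ resembles a ternary tree on three successive scales. We then sweep it so that an extra loose guard in each class is available whenever it is needed.

**Constants.** Put $\eta=\kappa9^k/27$, $\delta=108\eta$, and
$$u=M(k-2,k-1,s)=\eta\bigl(K(s+1)+k-2\bigr).$$
Then $\delta<u/1000$ and $|T|<M(k,k,s)=27u+\delta$. Also,
$$M(k-1,k,s)=9(u+\eta),\qquad M(k-1,k-1,s)=3(u+3\eta),$$
$$M(k-2,k,s)=2.98\,u,\qquad M(k-2,k-1,s+1)=u+K\eta.$$
The induction hypothesis therefore gives the following.

* **(G1)** A tree with fewer than $9u$ vertices is $(k-1,k,s)$-good and $(k,k-1,s)$-good.
* **(G2)** A tree with fewer than $2u$ vertices is good for each of $(k-2,k,s)$, $(k-1,k-1,s)$ and $(k,k-2,s)$.
* **(G3)** A tree with fewer than $u+\delta$ vertices is $(k-2,k-1,s+1)$-good and $(k-1,k-2,s+1)$-good.

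**The structure of $T$.** By Lemma 7, some vertex $x$ has three branches $F_1,F_2,F_3$ that are all $(k-1,k,s)$-bad or all $(k,k-1,s)$-bad. Each has at least $9u$ vertices, so each has fewer than $9u+\delta$.

Apply Lemma 10(2) to each $F_i$, exchanging the classes if necessary. It gives a vertex $y_i\in F_i$ and three branches $G_{i1},G_{i2},G_{i3}$ of $F_i$ at $y_i$. The nine sets $G_{ij}$ are disjoint and have at least $3u$ vertices each. Consequently:

> $(*)$ A vertex set that meets at most $\ell$ of the nine sets $G_{ij}$ has fewer than $3\ell u+\delta$ vertices.

Each $G_{ij}$ has a vertex $w_{ij}$ all of whose branches in $G_{ij}$ have fewer than $u+\delta$ vertices. To see this, let $G'$ be obtained from $F_i$ by deleting the other two sets $G_{ij'}$. By $(*)$ we have $|G'|<3u+\delta$. By Lemma 10(2), some vertex $w_{ij}$ of $G'$ has three branches of size at least $u$. Every branch of $G'$ at $w_{ij}$ therefore has size less than $u+\delta$. Since $G_{ij}$ is connected and has at least $3u$ vertices, it contains $w_{ij}$.

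**Choosing two guards.** Let $z_i$ be the neighbour of $y_i$ on the path to $x$. Label the sets so that $z_i\notin G_{i1}\cup G_{i2}$. We choose vertices $\alpha,\beta$ and a set $J$ by the first rule below that applies, renumbering the $F_i$ as needed.

* *Rule 1.* If some $y_i$, say $y_2$, is in the class opposite to $x$, take $\alpha=x$, $\beta=y_2$ and $J=G_{21}\cup G_{22}$.
* *Rule 2.* If $z_i\in G_{i3}$ for some $i$, say $i=2$, take $\alpha=x$ and $\beta=z_2$. Let $J=F_2-G_{23}$, which is the branch of $T$ at $z_2$ containing $y_2$.
* *Rule 3.* Otherwise take $\alpha=z_1$, $\beta=y_2$ and $J=G_{21}\cup G_{22}$.

If Rule 1 does not apply, then every $y_i$ is in the class of $x$ and every $z_i$ is in the other class. So $\alpha$ and $\beta$ always lie in opposite classes.

Let $F^*$ be the branch of $T$ at $\alpha$ containing $y_1$. Under each rule the following hold.

* We have $G_{11}\cup G_{12}\cup G_{13}\subseteq F^*\subseteq F_1$.
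* The vertex $\beta$ lies in $F_2$, and $J$ is a union of one or two branches of $T$ at $\beta$ that do not contain $x$.
* The set $J$ contains $G_{21}\cup G_{22}$ and meets no other $G_{ij}$.

**Runs.** Let $R$ be a subtree, $v_1\dots v_m$ a path in $R$, and $\Gamma$ a set of vertices outside $R$. Call the components of $R-\{v_1,\dots,v_m\}$ *side branches*, and suppose that each has a given sweep. The associated *run* consists of the following steps, for $j=1,\dots,m$ in turn:

1. the plain step $[\{v_j\}]$;
2. the sweeps of the side branches adjacent to $v_j$, with $v_j$ added to every guard set;
3. the plain step $[\{v_j,v_{j+1}\}]$, if $j<m$.

Finally, $\Gamma$ is added to every guard set of the run.

A run covers all edges within $R$ and all edges from $R$ to $\Gamma$. Its first guard set contains $v_1$ and its last contains $v_m$. The vertex $v_m$ is not cleared during the run.

**The sweep.** Concatenate the runs in the following table.

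| Phase | Subtree $R$ | Path | $\Gamma$ | Size of side branches | Sweeps from |
|---|---|---|---|---|---|
| 1 | $F^*\cup\{\alpha\}$ | $y_1$ to $\alpha$ | $\emptyset$ | $<3u+\delta$ | (G1) |
| 2 | each component of $J$ | see below | $\{\alpha,\beta\}$ | $<u+\delta$ | (G3) |
| 3 | $(F_1\cup\{x\})-F^*$ | $\alpha$ to $x$ | $\{\beta\}$ | $<\delta$ | (G2) |
| 4 | $F_2-J$ | $\beta$ to a centroid of $R$ | $\{x\}$ | $<(3u+\delta)/2$ | (G2) |
| 5 | $T-F_1-F_2$ | $x$ to $y_3$ | $\emptyset$ | $<3u+\delta$ | (G1) |

Under Rule 2, phase 2 is a single run on $J$, along the path from $w_{21}$ to $w_{22}$. Under Rules 1 and 3, it is a run on $G_{21}$ followed by a run on $G_{22}$, where the path in $G_{2j}$ goes from $w_{2j}$ to the neighbour of $\beta$ in $G_{2j}$.

The size bounds in the table follow from $(*)$.

* In phases 1 and 5, a side branch avoids $x$ and all the $y_i$, so it meets at most one $G_{ij}$.
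* In phase 2, a side branch either lies in a branch of some $G_{2j}$ at $w_{2j}$, or meets no $G_{ij}$.
* In phase 3, $R$ meets no $G_{ij}$.
* In phase 4, $R$ meets only $G_{23}$, and the path contains a centroid of $R$.

*Conditions (S1) and (S2).* Only $\alpha$, $\beta$ and $x$ occur in more than one run, and none of them lies in a side branch. Each occurs in consecutive bags:

* $\alpha$ occurs at the end of phase 1, throughout phase 2, and at the start of phase 3;
* $\beta$ occurs throughout phases 2 and 3, and at the start of phase 4;
* $x$ occurs at the end of phase 3, throughout phase 4, and at the start of phase 5.

If $\alpha=x$, then phase 3 is a single step, and the intervals for $\alpha$ and $x$ join.

The only edges not inside one of the subtrees $R$ are those from $J$ to $\beta$ and the edge from $x$ to $F_2-J$. These are covered in phases 2 and 4.

*Condition (S3).* The plain steps introduced by the runs contain at most $4\le k$ vertices. In phases 1 and 5, one guard is added to the sweep of each side branch. In phases 3 and 4, two are added. In phase 2, three are added, and they are not all in one class. In each case (G1), (G2) or (G3) provides a sweep that leaves room for the added guards, and we use that sweep.

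*Condition (S4).* Observation 6 applies to every side branch, so (S4) holds with parameter $s$ outside phase 2. In phase 2 the side branches are swept with parameter $s+1$. Since $\alpha$ and $\beta$ lie in opposite classes, it suffices to show that both are loose throughout phase 2.

During phase 2, all cleared vertices lie in $F^*\cup J$. The vertex $\alpha$ has exactly one neighbour in this set. Under Rule 2, so does $\beta$. Under Rules 1 and 3, $\beta$ has two neighbours in this set. One of them is the last vertex of the path in $G_{22}$, and is not cleared during phase 2. So $\alpha$ and $\beta$ are both loose.

Thus $T$ is $(k,k,s)$-good, a contradiction. This completes the proof of Proposition 9. ∎

## 6. Proofs of the theorems

*Proof of Theorem 1.* We have $M(k,k,0)>\kappa k9^k$. By Proposition 9 and Lemma 5, $g(n)\le k+1$ whenever $n\le\kappa k9^k$. This condition holds for $k=\lceil\log_9(n/\log n)\rceil+C$, where $C$ is a sufficiently large absolute constant. Hence
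$$g(n)\le\tfrac12\log_3n-\tfrac12\log_3\log n+O(1).$$

For the lower bound, let $n\ge27$ and $d=\lfloor\log_3n\rfloor-2$. Then $|T_d^+|\le n$. Extend $T_d^+$ to a tree with $n$ vertices. This does not decrease the hunter number, since the rabbit may stay inside $T_d^+$. Lemmas 3 and 4 give
$$g(n)\ge h(T_d^+)>\tfrac12(d-\log_3d-3)=\tfrac12\log_3n-\tfrac12\log_3\log n-O(1).\qquad∎$$

*Proof of Theorem 2.* The function $g$ is nondecreasing. By Lemma 4 and Theorem 1, every tree $T$ with at most $n$ vertices satisfies
$$\Phi(T)<\operatorname{in}(T)\le2g(3n-1)=\log_3n-\log_3\log n+O(1).$$
By Lemmas 3 and 4, the largest complete ternary tree with at most $n$ vertices attains this bound for both parameters, up to an additive constant. ∎
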